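\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\conv{\mathrm{conv}}
\def\vol{\mathrm{Vol}}
\def\area{\mathrm{area}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Magic positivity of lattice-face polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fu Liu, the Ehrhart coefficients of a lattice-face $d$-polytope are volumes of its projections, and hence positive. We prove that the coefficients in the basis $m^j(1+m)^{d-j}$ are nonnegative as well, so that the $h^*$-polynomial is real-rooted. We then determine, in every dimension, how much integrality this stronger conclusion requires: it holds for all $r$-integral $d$-polytopes if and only if $r\ge d-1$, or $r=d-2$ and $d\ge4$. We also show that the $k$th coefficient in Liu's formula is divisible by $1!\,2!\cdots(k-1)!$.
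\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^d$ be a $d$-dimensional polytope with vertices in $\Z^d$. The number of lattice points in $mP$ is a polynomial $i(P,m)$ of degree $d$, the {\it Ehrhart polynomial} of $P$. Its coefficients can be negative. In \cite{lattice-face}, Liu proved that if $P$ is a {\it lattice-face} polytope, then
\begin{equation}\label{liu}
i(P,m)=\sum_{k=0}^d \vol_k(\pi^{(d-k)}(P))\,m^k,
\end{equation}
where $\pi^{(d-k)}$ is the projection to the first $k$ coordinates. This extended her formula for cyclic polytopes \cite{cyclic}. She enlarged the class in \cite{note}, and in \cite{higher} she introduced {\it $r$-integral} polytopes, for which only the faces of dimension at most $r$ are constrained. She showed that (\ref{liu}) holds when $r\ge d-1$, and that all Ehrhart coefficients are positive when $r\ge d-2$.

There is a much stronger kind of positivity. Write
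\begin{equation}\label{magic}
i(P,m)=\sum_{j=0}^d a_j(P)\,m^j(1+m)^{d-j}.
\end{equation}
Following Ferroni and Higashitani \cite{FH}, we call $P$ {\it magic positive} if every $a_j(P)$ is nonnegative. This implies that the Ehrhart coefficients are positive, and also that the $h^*$-polynomial is real-rooted. Formula (\ref{liu}) does not settle the matter, since it gives $a_j(P)$ as an alternating sum of volumes. Recently Konoike \cite{Konoike} proved that integral cyclic polytopes are magic positive. He writes their Ehrhart polynomials as averages of those of zonotopes, which are magic positive by \cite{BJM}. His construction uses the moment curve.

We prove that all lattice-face polytopes are magic positive, with explicit lower bounds for the $a_j(P)$, and that the coefficients in (\ref{liu}) satisfy strong congruences (Theorem \ref{main1}). We then find the exact range of the positivity statement in Liu's hierarchy (Theorem \ref{main2}): all $r$-integral $d$-polytopes are magic positive if and only if $r\ge d-1$, or $r=d-2$ and $d\ge4$. At $r=d-3$ even Ehrhart positivity fails, so Liu's criterion is sharp too. For all $d\ge3$, the $h^*$-polynomial of a $(d-2)$-integral $d$-polytope is real-rooted (Corollary \ref{real}).

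Our starting point is the slicing formula of \cite{higher}. In the basis (\ref{magic}) it can be compared with the recurrence for derangement numbers, and this quickly handles lattice-face polytopes. Most of the work goes into the case $r=d-2$. It reduces to an inequality for the perimeters of the two-dimensional slices of a $4$-polytope, which we prove by a discharging argument. The corresponding inequality for $3$-polytopes is false.

\section{Preliminaries}

A $d$-polytope is a full-dimensional polytope in $\R^d$. Lengths, areas and volumes are normalized to the lattice of the affine hull, so that a fundamental parallelepiped has volume $1$. We put $V_k(P)=\vol_k(\pi^{(d-k)}(P))$.

For $S\subset\R^d$ and $y\in\R$, the {\it slice} $S_y$ is $S\cap\{x_1=y\}$. When convenient we view it in $\R^{d-1}$, with coordinates $x_2,\dots,x_d$. The {\it width} of a polytope is the length of the range of $x_1$ on it. Unless another origin is specified, we translate a polytope of width $w$ so that this range is $[0,w]$.

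For an integral $d$-polytope $P$, setting $m=0$ in (\ref{magic}) gives $a_0(P)=1$. Setting $m=-1$ and using Ehrhart--Macdonald reciprocity gives
\begin{equation}\label{ad}
a_d(P)=\#\{\text{interior lattice points of }P\}\ge0.
\end{equation}
If $P$ is a polygon of perimeter $b$, then Pick's formula gives
\begin{equation}\label{pick}
a_1(P)=(b-4)/2.
\end{equation}
This is negative only for a triangle with three edges of length $1$. We call such a triangle {\it thin}.

The {\it $h^*$-polynomial} of $P$ is $h^*(t)=(1-t)^{d+1}\sum_{m\ge0}i(P,m)t^m$. By a theorem of Br\"and\'en \cite[Theorem 4.2]{Branden} (see \cite[Theorem 4.19]{FH}), if $P$ is magic positive then all roots of $h^*$ are real.

Finally, $D_j$ is the number of derangements of $j$ letters. Thus $D_0=1$ and $D_j=jD_{j-1}+(-1)^j$.

\section{Lattice-face polytopes and $r$-integral polytopes}

\begin{defn}[Liu \cite{higher}]
A $k$-dimensional affine subspace $H\subset\R^d$ is {\it integral} if $\pi^{(d-k)}(H\cap\Z^d)=\Z^k$. A $d$-polytope is {\it $r$-integral} if every face of dimension at most $r$ has an integral affine hull. It is {\it fully integral} if it is $(d-1)$-integral, or equivalently $d$-integral.
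\end{defn}

A lattice-face polytope is one for which any $k+1$ vertices, $0\le k\le d-1$, span a $k$-dimensional integral subspace \cite{lattice-face}. So lattice-face polytopes are fully integral, and the same is true for the wider definition of \cite{note}. An integral polytope is $1$-integral exactly when the primitive vector of each edge has first coordinate $\pm1$.

\begin{lem}\label{basic}
Let $P$ be an $r$-integral $d$-polytope of width $w$, where $r\ge1$.
\begin{enumerate}
\item On each face, $x_1$ is minimized at a single vertex, the {\em source} of the face, and maximized at a single vertex, its {\em sink}.
\item A face of dimension $k$ has width at least $k$. In particular $w\ge d$.
\item For each integer $0<y<w$, the slice $P_y$ is an $(r-1)$-integral $(d-1)$-polytope.
\end{enumerate}
\end{lem}

\begin{proof}
(i) holds because $x_1$ is not constant on any edge. A face of positive dimension has a facet that misses its sink, and the width of this facet is smaller by at least $1$. So (ii) follows by induction. A $j$-face of $P_y$ is either a vertex of $P$, or has affine hull $H_y$, where $H$ is the affine hull of a $(j+1)$-face of $P$. If $H$ is integral then so is $H_y$, which gives (iii).
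\end{proof}

We can now state our main theorems. The first strengthens the conclusion of the main theorem of \cite{lattice-face}.

\begin{thm}\label{main1}
Let $P$ be a lattice-face $d$-polytope or, more generally, a fully integral one. In the two expansions
$$i(P,m)=\sum_{k=0}^dV_k(P)\,m^k=\sum_{j=0}^da_j(P)\,m^j(1+m)^{d-j},$$
each $V_k(P)$ is a multiple of $1!\,2!\cdots(k-1)!$, and each $a_j(P)$ is an integer with
$$a_j(P)\ge\binom{d-1}{j}D_j\ge0.$$
\end{thm}

\begin{thm}\label{main2}
Let $0\le r\le d$. Every $r$-integral $d$-polytope is magic positive if and only if
$$r\ge d-1,\qquad\text{or}\qquad r=d-2\ \text{ and }\ d\ge4.$$
Moreover, for every $d\ge3$ there is a $(d-3)$-integral $d$-polytope whose Ehrhart polynomial has a negative coefficient.
\end{thm}

\begin{cor}\label{real}
If $P$ is fully integral, or if $P$ is a $(d-2)$-integral $d$-polytope with $d\ge3$, then the $h^*$-polynomial of $P$ is real-rooted. Hence its coefficients are log-concave and unimodal.
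\end{cor}

Besides (\ref{liu}) for fully integral polytopes, we use one result of \cite{higher}, the case $k=1$ of its Theorem 1.3. It says that a $1$-integral $d$-polytope of width $w$ satisfies
\begin{equation}\label{slice}
i(P,m)=1+m+m\sum_{y=1}^{w-1}i(P_y,m).
\end{equation}
Expanding $1+m=(1+m)\bigl((1+m)-m\bigr)^{d-1}$, we obtain
\begin{equation}\label{rec}
a_j(P)=(-1)^j\binom{d-1}{j}+\sum_{y=1}^{w-1}a_{j-1}(P_y),\qquad 1\le j\le d.
\end{equation}

\begin{prop}\label{der}
If $P$ is an $r$-integral $d$-polytope and $0\le j\le\min(r,d-1)$, then $a_j(P)\ge\binom{d-1}{j}D_j$.
\end{prop}

\begin{proof}
We use induction on $j$, starting from $a_0(P)=1$. Let $j\ge1$. By Lemma \ref{basic}, the sum in (\ref{rec}) has at least $d-1$ terms, and each is at least $\binom{d-2}{j-1}D_{j-1}\ge0$. Therefore
$$a_j(P)\ge(-1)^j\binom{d-1}{j}+j\binom{d-1}{j}D_{j-1}=\binom{d-1}{j}D_j.$$
\end{proof}

\section{Volumes of slices}

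The volumes of the slices of a $1$-integral polytope obey arithmetic constraints. They come from the following expansion, which is a standard consequence of Brion's formula. We write $y_+=\max(y,0)$.

\begin{lem}\label{vol}
Let $Q$ be an integral $d$-polytope of width $w$, where $d\ge2$, and suppose that $x_1$ is not constant on any edge. Let $f(y)=\vol_{d-1}(Q_y)$, and let $\Gamma$ be an additive subgroup of $\R$ containing $f(\Z)$. Then
\begin{equation}\label{trunc}
f(y)=\sum_{j=0}^w\rho_j\,(y-j)_+^{d-1}\qquad\text{with all }\rho_j\in\Gamma.
\end{equation}
Moreover, $\sum_j\rho_jq^j=(1-q)^dC(q)$ for a polynomial $C$ with coefficients in $\Gamma$, and $\vol_d(Q)=(d-1)!\,C(1)$.
\end{lem}

\begin{proof}
Triangulate the tangent cone at each vertex $v$ without new rays. Brion's formula \cite{Brion} says that $\int_Qe^{-\xi(x)}dx$ is the sum of the terms $e^{-\xi(v)}|\det(u_1,\dots,u_d)|/\prod_i\xi(u_i)$, taken over the resulting cones with generators $u_1,\dots,u_d$, whenever no denominator vanishes. For $\xi=\tau x_1$ we get real numbers $\rho_j$ with
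$$\int_\R f(y)e^{-\tau y}\,dy=\frac{(d-1)!}{\tau^d}\sum_{j=0}^w\rho_je^{-\tau j}.$$
Since $f$ is continuous, inverting the Laplace transform gives the formula in (\ref{trunc}). Evaluating it at $y=1,2,\dots$ shows in turn that $\rho_0,\rho_1,\dots$ lie in $\Gamma$. The integral tends to $\vol_d(Q)$ as $\tau\to0$, and this gives the last two claims.
\end{proof}

\begin{lem}\label{area}
Let $R$ be a $1$-integral $3$-polytope of width $w$. Let $g(y)$ be a fixed positive multiple of $\area(R_y)$ that is an integer at every integer. Then for integers $0<y<w$:
\begin{enumerate}
\item $\sum_yg(y)$ is even, and $\sum_y(-1)^yg(y)=0$.
\item $g'(y)\equiv2g(y)\pmod4$. In particular, $g'(y)\ne0$ when $g(y)$ is odd.
\item Suppose $g(y)\le2$. If $g'(y)>0$ then $y=1$, and if $g'(y)<0$ then $y=w-1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{vol}, $g(y)=\sum\rho_j(y-j)_+^2$ with integers $\rho_j$. This gives (ii). It also gives $\sum_yg(y)q^y=q(1+q)C(q)$ with $C\in\Z[q]$, and (i) follows at $q=\pm1$. By the Brunn--Minkowski inequality, $\sqrt g$ is concave on $[0,w]$. Its tangent at $y$ is therefore nonnegative at $0$, that is, $yg'(y)\le2g(y)$. If $g(y)\le2$ and $g'(y)>0$, then $g'(y)\ge2g(y)$ by (ii), so $y=1$. The other case is symmetric.
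\end{proof}

\section{Proof of the Main Theorems}

One further inequality is needed. Its proof is longer and occupies the next section.

\begin{prop}\label{four}
If $P$ is a $2$-integral $4$-polytope, then $a_3(P)\ge0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main1}]
We prove the divisibility by induction on $k$. It is clear for $k\le1$. For $k\ge2$, put $Q=\pi^{(d-k)}(P)$. The preimage of an edge of $Q$ is a face of $P$ of positive dimension, so $x_1$ is not constant on it. For integers $0<y<w$ we have $\vol_{k-1}(Q_y)=V_{k-1}(P_y)$, which is a multiple of $1!\cdots(k-2)!$ by induction. By Lemma \ref{vol}, $V_k(P)=\vol_k(Q)$ is a multiple of $1!\cdots(k-1)!$.

The change of basis between the two expansions is unitriangular over $\Z$, so the $a_j(P)$ are integers. The lower bounds are Proposition \ref{der} and (\ref{ad}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The case $r\ge d-1$ is in Theorem \ref{main1}. Let $P$ be $(d-2)$-integral with $d\ge4$. By Proposition \ref{der} and (\ref{ad}), only $a_{d-1}(P)$ is in question. For $d=4$ this is Proposition \ref{four}. For $d\ge5$, (\ref{rec}) reads
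$$a_{d-1}(P)=(-1)^{d-1}+\sum_{y=1}^{w-1}a_{d-2}(P_y),$$
where each $P_y$ is a $(d-3)$-integral $(d-1)$-polytope. This gives $a_{d-1}(P)\ge1$ for $d=5$. By induction it gives $a_{d-1}(P)\ge-1+(d-1)\ge1$ for $d\ge6$.

For the converse, a thin triangle is a counterexample for $(d,r)=(2,0)$, and Example \ref{ex3} is one for $(d,r)=(3,1)$. Example \ref{exneg} provides a $(d-3)$-integral $d$-polytope with a negative Ehrhart coefficient. Such a polytope is not magic positive, and it is $r$-integral for all $r\le d-3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{real}]
By Br\"and\'en's theorem and the results above, we only need to treat a $1$-integral $3$-polytope $P$ with $a_2(P)<0$. Let $g(y)=2\,\area(P_y)$, and let $b_y$ be the perimeter of $P_y$, for $0<y<w$. By Pick's formula $g(y)\equiv b_y\pmod 2$, so $\sum b_y$ is even by Lemma \ref{area}. Since $2a_2(P)=2+\sum(b_y-4)$, at least four slices are thin. In particular $w\ge5$. Some thin slice has $1<y<w-1$, and then $g(y)\ge3$ by Lemma \ref{area}. By Pick's formula again, $P$ has an interior lattice point.

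Call $y$ {\it small} if $g(y)\le3$. At a small $y$ we have $g'(y)\neq0$, because a critical point is a maximum of $g$ and has $g(y)$ even. The small $y$ with $g'(y)>0$ form an initial interval on which $g$ increases. By Lemma \ref{area}(iii), there is at most one of them, unless they are $1,2$ and $(g(1),g(2))$ is $(2,3)$ or $(1,3)$.

The case $(1,3)$ is impossible. With the source at the origin, $P_1$ would be a unimodular triangle, and $P_2$ would be $2P_1$ with one corner cut off. In the lattice basis formed by the vertices of $P_1$, one coordinate would then have maximum $1$ on $P_y$ for all real $1\le y\le2$. By concavity that coordinate would lie in $[0,1]$ on all of $P$, leaving no interior lattice point.

So the small $y$ with $g'(y)>0$ contribute at least $-3$ to $\sum(g(y)-4)$, and include at most one thin slice. The same holds for those with $g'(y)<0$. At least two thin slices remain, and they have $g(y)\ge5$. Hence $\sum(g(y)-4)\ge-4$. By (\ref{slice}),
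$$h^*(t)=(1-t)^2\bigl(1+(w-1)t\bigr)+\tfrac12\,t(1-t^2)\sum b_y+\tfrac12\,t(1+4t+t^2)\sum g(y).$$
Thus $h^*(-1)=4+\sum(g(y)-4)\ge0$, while $h^*(\sqrt3-2)<0$ because $w\ge5$, and $h^*(0)=1$. So $h^*$ has two real roots. As its degree is at most $3$, it is real-rooted.
\end{proof}

\section{Proof of Proposition \ref{four}}

Throughout this section $P$ is a $2$-integral $4$-polytope of width $w$, and $\Pi$ is its projection to the first two coordinates. We call $x_1$ the {\it row} and $x_2$ the {\it level} of a point. All slices are regarded as subsets of $\R^4$, and $S_u$ denotes the part of $S$ over $u\in\R^2$. The hypothesis on $P$ is preserved by lattice translations, by the reflections of $x_1$ and of $x_2$, and by integer shears $x_2\mapsto x_2+cx_1$.

Every $2$-face of $P$ projects injectively to $\R^2$. Hence each edge of $\Pi$ has an edge of $P$ as its preimage, and there is just one point of $P$ over each point of $\partial\Pi$. If $F$ is a facet, then $x_1,x_2$ extend to a system of lattice coordinates on its affine hull, because $F$ contains a $2$-face with integral affine hull. In these coordinates $F$ is a fully integral $3$-polytope.

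For an integer $i$ strictly between the rows of the source and the sink of $P$, the $3$-polytope $P_i$ is $1$-integral with respect to the level. So each of its faces has a unique lowest vertex, its {\it bottom}, and a unique highest vertex, its {\it top}. The facets of $P_i$ are those slices $F_i$ of facets of $P$ that are polygons.

A {\it site} is an interior lattice point $u$ of $\Pi$. Let $b(u)$ be the perimeter of the lattice polygon $P_u$, and $n(u)$ its number of edges. An edge of $P_u$ is {\it long} if its length is at least $2$. We call $u$ {\it thin} if $P_u$ is thin. A facet $F$ {\it crosses} $u=(i,j)$ if $F_u$ is a segment, that is, if $j$ lies strictly between the levels of the bottom and the top of the polygon $F_i$. The facets crossing $u$ correspond bijectively to the edges of $P_u$. By Lemma \ref{basic}(ii), a polygon $F_i$ crosses the site just below its top and the site just above its bottom. For the same reason each of the $w-1$ intermediate rows has at least two sites. We call its lowest and highest sites {\it outer}, and the others {\it inner}.

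Applying (\ref{rec}) twice and then (\ref{pick}), we get
\begin{equation}\label{sigma}
2a_3(P)+2=\Sigma,\qquad\text{where}\quad\Sigma=2(w-1)+\sum_{u}\bigl(b(u)-4\bigr).
\end{equation}
We will show that $\Sigma$ is even, that $\Sigma\ge0$, and that $\Sigma\ne0$. The term $2(w-1)$ pays for the outer thin sites. Each inner thin site will be paid for by a site in a neighboring row.

\subsection{Facets and rows}

Let $K$ be a polygon that is $1$-integral with respect to the level. In lattice coordinates whose first coordinate is the level, its edges have integer slopes. The length $h(j)$ of its chord at an integer level $j$ is an integer, and $\area(K)=\sum_jh(j)$. The {\it bend} at a boundary point other than the top and the bottom is the absolute value of the change of slope there. It is a positive integer at a vertex and zero elsewhere. At an intermediate integer level $j$,
\begin{equation}\label{bend}
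2h(j)-h(j-1)-h(j+1)=\text{the sum of the two bends at level }j.
\end{equation}

\begin{lem}\label{facet}
Let $F$ be a facet of $P$ with source at the origin and sink in row $\ell$.
\begin{enumerate}
\item $F_2$ is a polygon contained in $2F_1$, and it meets $2E$ for every edge $E$ of $F_1$.
\item If $v$ is a vertex of $F_1$ with bend $1$, then $2v\in F$. Thus $v$ is an interior point of an edge of $P$ that contains the origin and $2v$.
\item If $\area(F_i)=1$, then $i=1$ or $i=\ell-1$.
\item $\sum_i\area(F_i)$ is even. If $\ell=4$, then $\area(F_2)=\area(F_1)+\area(F_3)$.
\end{enumerate}
\end{lem}

\begin{proof}
The tangent cone of $F$ at the origin is the cone over $F_1$, so $F_2\subset2F_1$. Each edge $E$ lies in a $2$-face with source at the origin. Now (i) follows from Lemma \ref{basic}(ii), applied to $F$ and to this $2$-face.

In (ii), the two edges of $2F_1$ at $2v$ have consecutive integer slopes, and $F_2$ touches both. If $2v\notin F_2$, then $F_2$ would have an edge whose slope lies strictly between them, which is impossible.

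Since the areas are integers, (iii) and (iv) follow from Lemma \ref{area}.
\end{proof}

We have $\sum_ub(u)=\sum_F\sum_i\area(F_i)$. So $\Sigma$ is even, by (iv).

Now let $y$ be an inner thin site, and let $T=P_y$ have corners $a,b,c$. Write $F^{ab},F^{ac},F^{bc}$ for the three facets crossing $y$. Over a point $p\in\Pi$, their half-spaces cut out a homothetic copy of $T$ that contains $P_p$. Its ratio $\lambda(p)\ge0$ is an affine function of $p$, with $\lambda(y)=1$. Let $\mu=\partial\lambda/\partial x_2$. Both neighbors of $y$ in its row are sites, so $|\mu|<1$. We call $y$ {\it descending} if $\mu\ge0$, and {\it ascending} if $\mu<0$.

\begin{lem}\label{row}
Let $y=(i,0)$ be a descending inner thin site. Then $F^{ab}_i,F^{ac}_i,F^{bc}_i$ have their bottoms at level $-1$, and at least two corners of $T$ are vertices of $P_i$. If $a$ and $b$ are both vertices of $P_i$, then $F^{ab}_i$ has area $1$, and has bend $1$ at $a$ and at $b$.
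\end{lem}

\begin{proof}
Each of the three polygons has $h(0)=1$, $h(-1)\le1-\mu$ and $h(1)\le1+\mu<2$. Suppose that one of them has $h(-1)=1$. Then $\mu=0$, so $P_i$ lies in a prism $T+\R e$, where $e$ has level $1$. Since $P_{(i,-1)}$ contains a whole side of $T-e$, the vector $e$ is integral. Each of the three polygons therefore lies in a strip between two adjacent lattice lines, and is the convex hull of its intersections with them. Let $l_a,l_b,l_c$ be the lowest levels of $P_i$ on the three edges of the prism. The segment joining the first two of these lowest points is a primitive edge of $F^{ab}_i$, so $|l_a-l_b|=1$. Likewise $|l_a-l_c|=|l_b-l_c|=1$, which contradicts parity.

So $h(-1)=0$ and $h(1)\le1$ for all three polygons. By (\ref{bend}), each side of $T$ has an endpoint that is a vertex of $P_i$, so there are at least two such corners. If both endpoints of a side are vertices, then (\ref{bend}) forces $h(1)=0$ and both bends to be $1$.
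\end{proof}

\subsection{Paying for the inner thin sites}

For each inner thin site $y$, fix two corners $a,b$ that are vertices of its row. By Lemma \ref{row}, reflected if $y$ is ascending, and Lemma \ref{facet}(iii), either the source or the sink of $F^{ab}$ lies in a row adjacent to that of $y$. Call this vertex $s(y)$. We say that $y$ is {\it forward} if it is the source, and {\it backward} if it is the sink. Let $\bar s(y)$ be its projection to $\Pi$, and put
$$z(y)=2y-\bar s(y),\qquad u(y)=z(y)\mp(0,1),$$
with the minus sign when $y$ is descending. Let $\A(y)$ be the set of facets crossing $y\mp(0,1)$, with the same sign. It has at least three elements.

After reflections, a translation and a shear, we may put $y$ in {\it standard position}: it is forward, $\mu\ge0$, $s(y)=0$ and $y=(1,0)$. Then $z(y)=(2,0)$ and $u(y)=(2,-1)$.

\begin{lem}\label{local}
Let $y$ be an inner thin site in standard position.
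\begin{enumerate}
\item If a corner $v$ of $T$ is a vertex of $P_1$, then $[0,2v]$ lies in an edge of $P$. Moreover $\lambda=x_1+\mu x_2$, and $F^{ab}$ crosses $z(y)$ in the long edge $[2a,2b]$.
\item Each $L\in\A(y)$ has source $0$ and crosses $u(y)$. The top of $L_2$ is $2v$ for a corner $v$ of $T$.
\item At least two different tops occur in {\rm(ii)}. Facets of $\A(y)$ with different tops give disjoint edges of $P_{u(y)}$. Consequently $n(u(y))\ge5$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $v=a,b$ we use Lemmas \ref{row} and \ref{facet}(ii). It follows that every facet through $a$ or $b$ contains $0$. In particular all three facets crossing $y$ do, which gives the formula for $\lambda$. Since $P_{(2,0)}\subset2T$, we also get the last claim.

Suppose that $c$ is a vertex of $P_1$ too. Then $F^{ac}_1$ has area $1$ and bend $1$ at $c$. So $F^{ac}$ has its source in row $0$ or its sink in row $2$. In the first case the source is $0$, and Lemma \ref{facet}(ii) applies. In the second case the sink is $2a$, and by the reflection of that lemma $c$ is interior to an edge ending at $2a$. Then $F^{bc}$ contains $0$ and $2a$, hence $a$, which is false.

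(ii) By Lemma \ref{row}, $L$ is none of the three facets crossing $y$. So the top $v$ of $L_1$ is at level $0$. It is a corner of $T$, and $L\supset[0,2v]$ by (i). No point of $L$ has positive level, since otherwise a convex combination of it with a point of $[0,2v]$ would be a point of $L_1$ of positive level. Hence $x_1\ge-\mu x_2\ge0$ on $L$, and $0$ is the source of $L$. By Lemma \ref{facet}(i), $L_2$ is a polygon with top $2v$, so $L$ crosses $(2,-1)$.

(iii) If all the polygons $L_1$ had the same top $v$, their half-spaces would cut out a cone with apex $v$ and bounded section at level $-1$. This cone contains $P_1$ but meets level $0$ only in $v$, which is absurd.

Suppose that $L,L'\in\A(y)$ share a point $x$ over $(2,-1)$. Then $L_1$ and $L'_1$ share the point $x/2$, of level $-1/2$. So they share an edge, which reaches level $0$, and they have the same top. Thus the edges of $P_{u(y)}$ given by $\A(y)$ form at least two disjoint arcs, and at least two more edges are needed to join the arcs.
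\end{proof}

The next two lemmas control how often the same site can be used.

\begin{lem}\label{same}
Let $y,\tilde y$ be distinct inner thin sites, both forward or both backward. Then $u(\tilde y)\ne u(y)$ and $u(\tilde y)\ne z(y)$.
\end{lem}

\begin{proof}
We may assume that both are forward and lie in the same row.

First let $s(y)=s(\tilde y)$. The levels of $z(y)$ and $z(\tilde y)$ differ by a nonzero even number, so $u(\tilde y)\neq z(y)$. If $u(y)=u(\tilde y)$, then the two sites are adjacent, the lower one is ascending, and the upper one is descending. The first property says that the upper triangle has smaller area than the lower one, and the second says that it does not.

Now let $s(y)\ne s(\tilde y)$. The function $\lambda$ of $y$ is nonnegative on $\Pi$ and vanishes at $\bar s(y)$, so $\bar s(y)\in\partial\Pi$. The same holds for $\tilde y$. Hence $\bar s(y)$ and $\bar s(\tilde y)$ are the two ends of a row of $\Pi$. Say that $\bar s(y)$ is the lower end. Since $\lambda$ is positive in the interior of $\Pi$, the site $y$ is descending. Likewise $\tilde y$ is ascending. So it is enough to show that $z(y)$ is not above $z(\tilde y)$, for then $u(y)$ is below both of these sites and $u(\tilde y)$ is above both.

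If $z(y)$ is above $z(\tilde y)$, the segments $[\bar s(y),z(y)]$ and $[\bar s(\tilde y),z(\tilde y)]$ cross at a point $p$ interior to both. With $y$ in standard position, $p=(t,0)$ for some $0<t<2$, and $ta,tb\in P_p\subset tT$. Two exterior angles of a triangle add up to more than $\pi$. So the directions that are maximized on $P_p$ only at $ta$, or only at $tb$, fill more than half of the circle. The same is true for the two corresponding points of $\tilde y$. Therefore one of those points equals $ta$ or $tb$. It is then interior to two different edges of $P$, which is impossible.
\end{proof}

\begin{lem}\label{opp}
Let $y$ be forward and $y'$ backward, and suppose that $u(y)=u(y')=u$. Then at least one of the following holds:
\begin{itemize}
\item[a)] $n(u)\ge6$;
\item[b)] $P_u$ has a long edge on a facet that crosses no other site in the row of $u$;
\item[c)] $z(y)=z(y')$, and $P_{z(y)}$ has at least two long edges.
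\end{itemize}
\end{lem}

\begin{proof}
Put $y$ in standard position, and write $s=s(y)$, $s'=s(y')$, $\A=\A(y)$ and $\A'=\A(y')$. Then $s'$ is in row $4$. If $\A\cap\A'=\emptyset$, then a) holds. So let $L\in\A\cap\A'$. It has source $s$ and sink $s'$, and $\area(L_2)\ge2$ by Lemma \ref{facet}(iv). If $z(y')=(2,-2)$, then $L_2$ runs from level $-2$ to level $0$, and b) holds.

It remains to rule out that $z(y')=z(y)=z$, that $P_z$ has only one long edge, and that $n(u)=5$. Suppose so. Then $F=F^{ab}$ is the distinguished facet of both $y$ and $y'$. For each of $\A$ and $\A'$, the tops in row $2$ are exactly $2a$ and $2b$, since a third top would give $P_z$ three long edges. The facet $F$ has source $s$ and sink $s'$, so $\area(F_2)=1+1=2$. Its chord at level $0$ already has length $2$, so its bottom $p$ is at level $-1$.

Let $G^a$ and $G^b$ be the $2$-faces of $F$ containing the edges $[p,2a]$ and $[p,2b]$ of $F_2$. They cannot both contain $s$. Otherwise $[s,p]$ would lie in an edge of $P$, whereas its midpoint has integer row and half-integer level. For the same reason they cannot both contain $s'$.

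We may assume that $L_2$ has top $2a$. The proper face $L\cap F$ of $F$ contains $s$, $2a$ and $s'$. If it is an edge, then $2a$ is interior to it, so it lies in $G^a$. If it is a $2$-face, then its slice in row $2$ is an edge of $F_2$ going down from $2a$, so it equals $G^a$. In both cases $s,s'\in G^a$, and hence $s,s'\notin G^b$. The same argument now shows that no facet in $\A\cap\A'$ has top $2b$.

Choose $N\in\A$ and $N'\in\A'$ with top $2b$; then $N'\notin\A$. Let $M$ be the facet other than $F$ containing $G^b$. It contains neither $s$ nor $s'$, so $M\notin\A\cup\A'$. Around the vertex $2b$ of $P_2$, the facets with top $2b$ come consecutively, between the two facets that cross $z$. There is at least one of them, so the first is $M_2$. Thus $M$ crosses $u$.

The five facets crossing $u$ are therefore $M$, $N'$ and three facets of $\A$. So $\A'$ contains two facets of $\A$, and they have top $2a$. By Lemma \ref{local}(iii), their edges in $P_u$ are both disjoint from the edges of $N$ and of $N'$. A pentagon has no such four edges.
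\end{proof}

For each inner thin site $y$, we place a token on $u(y)$. By Lemma \ref{same}, a site receives at most one token from a forward site and at most one from a backward site. Whenever it receives two and Lemma \ref{opp}\,c) holds, we move one of them to the site $z(y)=z(y')$. By Lemma \ref{same}, that site received no token in the first step.

Let $k(u)$ be the final number of tokens on $u$. A site with $k(u)>0$ is of exactly one of two kinds.

\begin{itemize}
\item {\it First kind:} its tokens were not moved. Then $n(u)\ge5$ and $k(u)\le2$. If $k(u)=2$, then a) or b) of Lemma \ref{opp} holds.
\item {\it Second kind:} its tokens were moved. Then $P_u$ has two long edges. Each token came from a different neighbor in the same row, and that neighbor is of the first kind. So $k(u)\le2$.
\end{itemize}

A lattice polygon with two long edges has perimeter at least $6$, because a triangle with two even edge vectors has a third. Hence $b(u)\ge4+k(u)$ at every site that is not thin, and thin sites carry no tokens. The number of tokens equals the number of inner thin sites, so
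\begin{equation}\label{count}
\Sigma=\#\{\text{outer sites that are not thin}\}+\sum_{u\text{ not thin}}\bigl(b(u)-4-k(u)\bigr)\ge0.
\end{equation}

\subsection{The case of equality}

Assume from now on that $\Sigma=0$. By (\ref{count}), every outer site is thin, and $b(u)=4+k(u)$ at every site that is not thin. The {\it second site} of a row is the one just above its lowest site.

\begin{lem}\label{second}
Let $u$ be the second site of a row.
\begin{enumerate}
\item $P_u$ has at most one long edge.
\item If $n(u)\ge4$, then no facet crossing the lowest site of the row gives a long edge of $P_u$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise $b(u)\ge6$, so $k(u)=2$ and $b(u)=6$. The site is not of the first kind, since then $b(u)\ge n(u)+2\ge7$. It is not of the second kind, since its lower neighbor is thin.

(ii) Otherwise $b(u)\ge5$, so $u$ has a token. By (i) it is of the first kind. So $n(u)\ge5$ and $b(u)\ge6$, which forces $k(u)=2$ and $n(u)=5$. Now Lemma \ref{opp}\,b) gives a second long edge, contrary to (i).
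\end{proof}

Let $q$ be the bottom of an intermediate row $P_i$. The lowest site is thin, so exactly three edges of $P_i$ meet at $q$. Their primitive vectors $e_a,e_b,e_c$ have level $1$, and any two of them form a lattice basis of the plane they span. By Lemma \ref{second}(i), one of the three edges has length $1$. We now write $F^{ab},F^{ac},F^{bc}$ for the three facets crossing the lowest site. We call $q$ {\it initial} if these facets have a common source in row $i-1$. The bottom of the first intermediate row of $P$ is initial.

If $q$ is initial, we put the common source at the origin and write
$$[\alpha,\beta,\gamma]_r=rq+\alpha e_a+\beta e_b+\gamma e_c.$$
This point is in row $r$, and after a shear its level is $\alpha+\beta+\gamma$. The polytope $P$ lies in the region $\alpha,\beta,\gamma\ge0$. We will use the following remark several times. Suppose that a $1$-integral polygon in the quadrant $\gamma=0$ has its bottom at the corner of the quadrant. Then it has edges along both axes. If the edge along $e_a$ has length $1$, then the polygon lies in the strip $\alpha\le1$, because its next edge has direction $e_b$ or $2e_b-e_a$.

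\begin{lem}\label{init}
Let $q$ be initial. The following statements hold, and so do their analogues for $e_b$ and $e_c$.
\begin{enumerate}
\item If $2q\notin P$, then $[1,0,0]_2\notin P$.
\item If the edge of $P_1$ along $e_a$ has length $1$, then $[2,0,0]_2\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise $[1,0,0]_2$ is the bottom of $P_2$. By Lemma \ref{facet}(i), the polygon $F^{ab}_2$ meets the line $\alpha=0$. So $\alpha$ decreases along one of its edges at the bottom, and that edge ends at $[0,2,0]_2$. Similarly $[0,0,2]_2\in P$. Then the polygon over the lowest site of row $2$ has a long edge, although it is thin.

(ii) Suppose that $[2,0,0]_2\notin P$. By Lemma \ref{facet}(i), $P$ contains $[0,0,0]_2$ or $[1,0,0]_2$. So $2q\in P$ by (i), and the edge of $P_2$ along $e_a$ has length $1$. By Lemma \ref{facet}(ii), the bend of $F^{ab}_1$ at $[1,0,0]_1$ is not $1$. Hence $F^{ab}_1$ is the triangle with vertices $[0,0,0]_1$, $[1,0,0]_1$ and $[0,2,0]_1$.

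The polygon $F^{ab}_2$ lies in the strip $\alpha\le1$ and meets the line $2\alpha+\beta=4$, so it reaches level $3$. Its chord at level $2$ therefore joins $[1,1,0]_2$ to $[0,2,0]_2$. Similarly the chord of $F^{ac}_2$ joins $[1,0,1]_2$ to $[0,0,2]_2$. So the polygon over the second site of row $2$ has at least four edges, and a long edge on $F^{bc}$. This contradicts Lemma \ref{second}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{four}]
We know that $\Sigma$ is even and nonnegative. By (\ref{sigma}), it remains to derive a contradiction from $\Sigma=0$. Put the source of $P$ at the origin, and let $q$ be the bottom of $P_1$. Assume that the edge of $P_1$ along $e_a$ has length $1$. By Lemma \ref{init}(ii), the point $v=[2,0,0]_2$ lies in $P$.

{\it Case 1: $2q\in P$.} One of the three edges of $P_2$ at $2q$ has length $1$. It is not the one along $e_a$, so say it is the one along $e_c$. Then $F^{ac}_2$ lies in the strip $\gamma\le1$. By Lemma \ref{init}(ii), the edge of $P_1$ along $e_c$ has some length $l\ge2$. Since $F^{ac}_1$ lies in the strip $\alpha\le1$, it has an edge from $[1,0,l']_1$ to $[0,0,l]_1$ for some $l'\ge0$. The double of this edge meets $F^{ac}_2$, so $l'=0$. Then $l=2$ by $1$-integrality.

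Let $M$ be the facet other than $F^{ac}$ containing the edge from $[1,0,0]_1$ to $[0,0,2]_1$. It does not cross the lowest site of row $1$, so $M_1$ has bottom $[1,0,0]_1$ and crosses the second site. By Lemma \ref{facet}(i), $M_2$ is a polygon in $2M_1$ with bottom $v$. If the chord of $M_1$ at level $2$ had length $1$, then $M_2$ would contain both endpoints of the chord of $2M_1$ at level $3$. One of them is $[1,0,2]_2$, which would lie in $F^{ac}_2$ and violate $\gamma\le1$. So $M$ gives a long edge over the second site of row $1$.

If the edge of $P_1$ along $e_b$ has length at least $2$, then $F^{bc}$ gives another long edge there. If it has length $1$, the argument just given, with $b$ in place of $a$, yields another long edge, on a facet with bottom $[0,1,0]_1$. Either way we contradict Lemma \ref{second}(i).

{\it Case 2: $2q\notin P$.} By Lemma \ref{init}(i), $v$ is the only point of the $2$-face $F^{ab}\cap F^{ac}$ in row $2$. So $v$ is the sink of this face, and a vertex of $P$. Let $o$ be the bottom of $P_2$. Any two facets of $P_2$ at $o$ share an edge, whereas $F^{ab}_2\cap F^{ac}_2=\{v\}$. So $o\ne v$, and $o$ has level $1$. By Lemma \ref{init}(i), $o$ is an interior point of the thin triangle $\alpha+\beta+\gamma=1$, $\alpha,\beta,\gamma\ge0$. Hence $o$ lies on none of $F^{ab},F^{ac},F^{bc}$.

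The segment $[q,o]$ projects into $\partial\Pi$, so it lies in an edge of $P$, and therefore in at least three facets. None of them has a polygon as its slice in row $1$, since only $F^{ab},F^{ac},F^{bc}$ have such a slice through $q$. So all of them have source $q$, and their slices in row $2$ are the three facets of $P_2$ at $o$. Thus $o$ is initial, with common source $q$. The vertex $v$ of $P_2$ is one level above $o$, so $[o,v]$ is an edge of length $1$. Lemma \ref{init}(ii), applied to $o$, gives $2v-q\in P$. This is impossible, because $v$ is a vertex of $P$.
\end{proof}

\section{Examples and Further discussion}

\subsection{Examples}

\begin{ex}[Example of Theorem \ref{main1}]\label{excyc}
The cyclic simplex
$$C_d=\conv\{(t,t^2,\dots,t^d)\ |\ t=0,1,\dots,d\}$$
is a lattice-face polytope. By the Vandermonde determinant its volume is $1!\,2!\cdots(d-1)!$. So the divisor in Theorem \ref{main1} cannot be replaced by a larger function of $k$, and $C_d$ has the smallest volume of all fully integral $d$-polytopes. We have
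$$i(C_3,m)=2m^3+4m^2+3m+1=(1+m)^3+m^2(1+m),$$
so $C_3$ attains all the lower bounds of the theorem. For $C_4$ the coefficients $(a_0,\dots,a_4)$ are $(1,0,4,4,3)$, and the bounds are $(1,0,3,2,0)$.
\end{ex}

\begin{ex}[The exception in dimension $3$]\label{ex3}
Let $P$ be the convex hull of the sixteen points
\begin{gather*}
(\pm4,0,0),\quad(\pm3,3,3),\quad(\pm3,-3,4),\quad(\pm2,0,7),\\
(\pm2,0,-8),\quad(\pm1,7,9),\quad(\pm1,-7,8),\quad(0,0,\pm10).
\end{gather*}
It has $24$ facets. They are given by $\alpha|x_1|+\beta x_2+\gamma x_3\le\delta$, where $(\alpha,\beta,\gamma;\delta)$ runs through
$$\begin{array}{lll}
(21,1,6;84),&(12,7,-3;48),&(12,-8,-3;48),\\
(17,1,5;69),&(12,-1,5;59),&(13,14,-5;66),\\
(18,-14,-5;76),&(21,-1,14;140),&(7,18,-7;70),\\
(7,-17,-7;70),&(0,1,7;70),&(0,19,-7;70),\\
(0,-18,-7;70),&(0,-2,7;70).
\end{array}$$
The two endpoints of any edge either differ by $1$ in $x_1$, or differ by $2$ in $x_1$ and are congruent modulo $2$. So $P$ is $1$-integral. Its slices are as follows.
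$$\begin{array}{c|l|c|c}
|x_1|&\text{vertices}&\text{perimeter}&\text{area}\\\hline
3&(3,3),\ (-3,4),\ (0,-4)&3&45/2\\
2&(0,7),\ (5,6),\ (0,-8),\ (-5,6)&4&75\\
1&(7,9),\ (-7,8),\ (0,-9)&3&245/2\\
0&(0,10),\ (7,9),\ (0,-10),\ (-7,8)&4&140
\end{array}$$
By (\ref{slice}), $i(P,m)=580m^3+12m^2+8m+1$. Hence $(a_0,a_1,a_2,a_3)=(1,5,-1,575)$, and $P$ is not magic positive.
\end{ex}

\begin{ex}[A negative coefficient for $r=d-3$]\label{exneg}
For $d=3$ such examples go back to Reeve \cite{Reeve}. Like his, ours are obtained by stretching a simplex. Let $d\ge3$ and $p(t)=t(t-1)\cdots(t-d+2)$, and put
$$C=\conv\{(t,\dots,t^{d-2},p(t),t^d)\ |\ t=0,1,\dots,d\}.$$
This is the image of $C_d$ under a lower unitriangular integer matrix, so it is fully integral. Let a superscript $(N)$ denote multiplication of the coordinates $x_{d-2}$ and $x_d$ by a positive integer $N$. Then $C^{(N)}$ is $(d-3)$-integral. We claim that the coefficient of $m^{d-2}$ in $i(C^{(N)},m)$ is negative for large $N$.

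Apply (\ref{slice}) $d-3$ times. The coefficient becomes the sum of the linear coefficients of $i(Q^{(N)},m)$, where $Q$ runs over the $3$-dimensional slices of $C$ over points of $\Z^{d-3}$.

Each edge of $Q$ lies in a $(d-2)$-face of $C$, which corresponds to a set $S$ of $d-1$ values of $t$. On that face $x_{d-1}$ is an affine function of $x_1,\dots,x_{d-2}$, read off from the polynomial $p(t)-\prod_{s\in S}(t-s)$. The coefficient of $x_{d-2}$ is $\sum_{s\in S}s-\binom{d-1}2$. So $x_{d-1}$ is constant on the edge only if $S=\{0,\dots,d-2\}$. This set gives the face $G$ on which $x_{d-1}$ takes its minimum value $0$. At least one $Q$ has an edge in $G$, as we see by slicing $G$ repeatedly and using Lemma \ref{basic}(ii).

Let $f(y)$ be the area of $Q\cap\{x_{d-1}=y\}$, and let $[y_0,y_1]$ be its support. It vanishes at both ends and is quadratic between consecutive integers. Its derivative is a fixed linear combination of the lengths of the sections of the facets of $Q$. These lengths are continuous in $y$, except at an edge on which $x_{d-1}$ is constant. So $f'$ is continuous on $(y_0,\infty)$, and $f'(y_1)=0$. Also $f'(y_0^+)\ge0$. The inequality is strict when $Q$ has an edge in $G$, since $Q$ then contains a tetrahedron with that edge as its lowest face. By the trapezoidal rule with its exact error term,
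$$\lim_{N\to\infty}\frac{i(Q^{(N)},m)}{N^2}=\sum_{j\in\Z}m^2f(j/m)=\vol_3(Q)\,m^3-\frac{f'(y_0^+)}{12}\,m$$
for every positive integer $m$. These polynomials have degree at most $3$, so their coefficients converge. Summing over $Q$ proves the claim.
\end{ex}

\subsection{Further discussion}

Theorem \ref{main2} settles magic positivity for every pair $(d,r)$. For real-rootedness we have only the sufficient condition of Corollary \ref{real}. Example \ref{ex3} shows that real-rootedness can survive when magic positivity fails.

\begin{ques}
Is the $h^*$-polynomial of every $1$-integral polytope real-rooted?
\end{ques}

The answer is yes for $d\le3$. We also do not know the best lower bounds for the $a_j(P)$ in Theorem \ref{main1} when $d\ge4$. Example \ref{excyc} suggests a candidate.

\begin{ques}
Does every fully integral $d$-polytope $P$ satisfy $a_j(P)\ge a_j(C_d)$ for all $j$?
\end{ques}

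\end{document}
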